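\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PV}{\mathrm{P}\!\!\int}
\newcommand{\MSbar}{\overline{\mathrm{MS}}}
\newcommand{\re}{\mathrm{Re}\,}

\title{Two-loop vacuum polarization and heavy top corrections\\
to the charged current Drell-Yan process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two gauge-invariant classes of $\mathcal O(\alpha^2)$ electroweak corrections to the off-shell charged current Drell-Yan process are calculated: the leptonic and hadronic vacuum polarization, and the term quadratic in the top quark mass. Together they contain all two-loop terms enhanced by the mass logarithms of a closed light-fermion loop or by $m_t^2$. Neither a pole expansion nor a high-energy expansion is used. The corresponding real pair emission and collinear subtraction are derived as well. Analytical comparisons with known limits are presented.
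\end{abstract}

\section{Introduction}

Measurements of the $W$-boson mass at hadron colliders are sensitive to electroweak (EW) corrections beyond one loop. The one-loop corrections to the charged current Drell-Yan process are given in Refs.~\cite{oneloop,SANC}. Arbuzov et al.~\cite{SANC} also obtained the hard photon spectrum analytically. They found a sizeable dependence on the EW input scheme, which is an effect of order $\alpha^2$.

Since then, the mixed QCD--EW corrections have been calculated~\cite{mixed}. At $\mathcal O(\alpha^2)$, multiple photon and pair emission are included in logarithmic approximations~\cite{horace}, and the leading high-energy logarithms are available~\cite{LM}. The non-factorizable two-loop corrections, including light fermion loops, are known in the pole approximation~\cite{ABGS}. Off-shell two-loop EW amplitudes have recently been obtained for the neutral current process~\cite{FW,ADDV,Uso}. We know of no such calculation for the charged current process at general kinematics.

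Here we calculate two parts of the charged current two-loop amplitude. The results are Eqs.~(\ref{VP}) and (\ref{top}), and the corresponding cross section is Eq.~(\ref{total}). The remaining $\mathcal O(\alpha^2)$ terms are not calculated.

The dispersive treatment of fermion loops is a standard method~\cite{KKKS,FW}. The obstacle to using it here is that the photonic diagrams of a charged current process are not a gauge-invariant subset~\cite{DD}. We avoid it by assigning the vacuum polarization to the hypercharge field. Spectral densities for that field have been considered in extensions of the Standard Model~\cite{FLB}. Two-loop $m_t^2$ terms are known for muon decay, gauge boson self-energies and $Z$ decays~\cite{DG}.

\section{Preliminaries and Notation}

We consider the partonic process
\begin{equation}
\bar d(p_1)+u(p_2)\to l^+(p_4)+\nu_l(p_3),
\end{equation}
with $p=p_1+p_2$, $s=p^2$, $t=(p_2-p_3)^2$ and $u=(p_2-p_4)^2$. The external fermions are massless until Section~\ref{sec:mass}. Hypercharge is normalized by $Q=T_3+Y$, so that the doublets have $Y_q=1/6$ and $Y_l=-1/2$. The amplitude is written as
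\begin{equation}
\mathcal M=\mathcal M_0\,\bigl(1+\delta^{(1)}+\delta^{(2)}+\dots\bigr),
\qquad
\mathcal M_0\propto\frac{g^2\,J\cdot J'}{s-M^2},
\end{equation}
where $M\equiv M_W$, and $J$, $J'$ are the left-handed quark and lepton currents. The Born cross section is $\hat\sigma_0$.

We use the $G_F$ scheme with on-shell masses:
\begin{equation}
g^2=4\sqrt2\,G_FM^2,\qquad c_W^2=1-s_W^2=\frac{M^2}{M_Z^2},\qquad
e^2=4\pi\alpha=g^2s_W^2=g'^2c_W^2 .
\end{equation}
The Fermi constant is defined with the QED corrections of the Fermi theory removed~\cite{vRS}. For massless leptons at zero momentum these corrections vanish, because a Fierz transformation turns them into the form factor of a conserved current. The renormalization of $g$ therefore amounts to subtracting the relative correction to the muon decay amplitude at zero momenta.

A photon mass $\lambda$ regulates the infrared divergences. Near the resonance a fixed width is introduced by continuing $M^2\to M^2-\ii M\Gamma_W$ in the propagators and loop functions. The vacuum polarization is described by the usual cross section ratio $R$, summed over leptons and hadrons:
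\begin{equation}\label{Dalpha}
\Delta\alpha(k^2)=-\frac{\alpha}{3\pi}\int\dd z\,
\frac{k^2R(z)}{z\,(z-k^2-\ii0)},\qquad
\Delta\alpha\equiv\re\Delta\alpha(M_Z^2).
\end{equation}
A lepton of mass $m$ contributes $R=(1+2m^2/z)\sqrt{1-4m^2/z}$ for $z>4m^2$.

To define the first class, we write the neutral current interaction of the fermions as
\begin{equation}\label{class}
g'B_\mu J^\mu_{\rm em}+(gW^3_\mu-g'B_\mu)\,J_3^\mu .
\end{equation}
The second term involves only the $Z$ field. The correction $\delta_{\rm VP}$ consists of all two-loop diagrams and counterterms containing the correlator $\langle J_{\rm em}J_{\rm em}\rangle$ generated by the first term. It includes the whole fermionic photon self-energy, together with definite parts of the $\gamma Z$ and $ZZ$ self-energies. It equals the complete two-loop effect of vector-like $SU(2)$ singlets with the masses and electric charges of the actual fermions. Such singlets can be added to the Standard Model in any number, so $\delta_{\rm VP}$ is gauge invariant and ultraviolet finite by itself.

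The second class, $\delta_{\rm top}$, is the term of $\delta^{(2)}$ proportional to $m_t^2$ for $m_t\to\infty$, with the other inputs and $s$, $t$ fixed.

\section{Radiative Corrections at the Partonic Level}

\subsection{Exchange of a Neutral Boson of Arbitrary Mass}

Both classes reduce to one auxiliary problem. In the unitary gauge, let a neutral vector boson $V$ of squared mass $z$ couple to the charge $wT_3+bY$, with $w$, $b$ and $z$ independent. The fermion charges are
\begin{equation}
q_{u,d}=y_q\pm\tfrac12w,\qquad q_{\nu,l}=y_l\pm\tfrac12w,\qquad y_{q,l}=bY_{q,l}.
\end{equation}
The renormalized one-loop contribution of $V$ is
\begin{align}
\delta_V&=\frac{w^2F_3(z)+b^2F_Y(z)}{16\pi^2},\label{dV}\\
F_3&=\widehat\Sigma_V+2N-\tfrac12\Lambda+\tfrac12(B_t-B_u)-\tfrac52L,\nonumber\\
F_Y&=(Y_q^2+Y_l^2)\Lambda+2Y_qY_l(B_t+B_u)+6Y_l^2L .\nonumber
\end{align}
The hat denotes the subtraction
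\begin{equation}\label{hat}
\widehat\Sigma=\frac{\Sigma(M^2)-\Sigma(0)}{M^2}-\frac{\Sigma(s)-\Sigma(M^2)}{s-M^2},
\end{equation}
and the functions are
\begin{align}
\Sigma_V(s)&=\int_0^1\dd x\Bigl[\Bigl(4+\frac{z}{2M^2}\Bigr)D_1+4s+3z-\frac{z^2}{M^2}\Bigr]\ln D_1,\label{SV}\\
N&=-\int\dd^2x\Bigl[6\ln\frac{D_2}{x_1M^2+x_2z}+\frac{2s(x_1+x_2-x_1x_2)}{D_2}\Bigr],\label{N}\\
\Lambda&=-\frac72-\frac{2z}{s}-\Bigl(3+\frac{2z}{s}\Bigr)\ln\frac{z}{-s}
+2\Bigl(1+\frac zs\Bigr)^2\Bigl[\mathrm{Li}_2\Bigl(1+\frac sz\Bigr)-\frac{\pi^2}{6}\Bigr],\label{Lam}\\
B_u&=2(s-M^2)\Bigl[\int\frac{u\,\dd^3x}{D_3(u)^2}+2\int\frac{\dd^2x}{D_2}\Bigr],\label{Bu}\\
B_t&=-2(s-M^2)\int\dd^3x\Bigl[\frac{t(1-x_1)(1-x_3)}{D_3(t)^2}+\frac1{D_3(t)}\Bigr],\label{Bt}\\
L&=\frac{M^2}{M^2-z}\ln\frac{M^2}{z}.
\end{align}
The integrals run over the unit simplex, $s\to s+\ii0$ is understood, and
\begin{align*}
D_1&=xM^2+(1-x)z-x(1-x)s,\qquad D_2=x_1M^2+x_2z-x_1x_2s,\\
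D_3(\tau)&=x_0z+x_2M^2-x_0x_2s-x_1x_3\tau,\qquad x_0=1-x_1-x_2-x_3 .
\end{align*}
These are the usual one-loop integrals. We derive Eq.~(\ref{dV}) because it will be needed without the tree-level relation between $w$, $b$ and $z$.

Apart from its mass term and its couplings to the Higgs boson, $V$ is an abelian gauge field under which $W$ has charge $w$. The Higgs couplings enter only through tadpoles. The longitudinal part of the $V$ propagator therefore drops out. The diagrams with both $W(k)$ and $V(l)$ in the loop, $k+l=p$, are the product of the tree current
\begin{align}
A^{\mu\nu}&=\bar v(p_1)\Bigl[q_u\frac{\gamma^\mu(\slashed p_2-\slashed l)\gamma^\nu}{(p_2-l)^2}
+q_d\frac{\gamma^\nu(\slashed p_2-\slashed k)\gamma^\mu}{(p_2-k)^2}
-\frac{w\,\gamma_\alpha\Gamma^{\alpha\mu\nu}}{s-M^2}\Bigr]P_Lu(p_2),\label{A}\\
\Gamma^{\alpha\mu\nu}&=g^{\mu\nu}(k-l)^\alpha+g^{\nu\alpha}(l+p)^\mu-g^{\alpha\mu}(p+k)^\nu\nonumber
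\end{align}
and the analogous lepton current. The Dirac equation and $q_u-q_d=w$ give
\begin{equation}
k_\mu A^{\mu\nu}=\frac{w}{s-M^2}\bigl[(l^2-M^2)J^\nu-(J\cdot l)\,l^\nu\bigr].
\end{equation}
Thus the $k_\mu k_{\mu'}/M^2$ term of the $W$ propagator has the form of a self-energy. We add it to the self-energy numerator $\Gamma^{\alpha\mu\nu}\Gamma^\beta{}_{\mu\nu}$. Between conserved currents, the sum in $d$ dimensions is
\begin{equation}
\Bigl[4s+k^2+l^2-\frac{(l^2-M^2)^2}{M^2}\Bigr]g^{\alpha\beta}
+\Bigl[4d-8+\frac{l^2}{M^2}\Bigr]l^\alpha l^\beta .
\end{equation}

For the propagator $1/(s-M^2+\Sigma)$, the renormalization of $M$ and $g$ is the operation~(\ref{hat}), which annihilates linear functions of $s$. Tadpoles, terms that cancel a propagator, and the terms from $d-4$ are all of this kind. We may therefore set $k^2=M^2$, $l^2=z$ and $d=4$. In terms of Passarino--Veltman functions,
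\[
\Sigma=-\frac{w^2}{16\pi^2}\Bigl[\Bigl(8+\frac z{M^2}\Bigr)B_{00}+\Bigl(4s+3z-\frac{z^2}{M^2}\Bigr)B_0\Bigr].
\]
Up to linear functions, $B_0=-\int\dd x\ln D_1$ and $B_{00}=-\frac12\int\dd x\,D_1\ln D_1$. This gives Eq.~(\ref{SV}).

The other diagrams now contain only the metric part of the propagators. The $WV$ vertex has the coupling $w(q_u-q_d)=w^2$. With the shifted loop momentum $\tilde l$, its numerator is $[4(d-1)\tilde l^2/d+2s(x_1+x_2-x_1x_2)]\gamma^\alpha$. Integrating and subtracting at $s=0$ gives Eq.~(\ref{N}). The abelian vertex has the coupling $y^2-w^2/4$ and the known form factor~(\ref{Lam})~\cite{BSH}. At $s=0$ the $y$-dependent part of this vertex cancels against the fermion wave function factors. The constants that remain are the same for all doublets and are absorbed in $G_F$.

The boxes are ultraviolet finite. Between left-handed spinors,
\[
\gamma^\mu\slashed q\gamma^\nu\otimes\gamma_\mu\slashed q'\gamma_\nu=4\,q\cdot q'\,\gamma^\mu\otimes\gamma_\mu,
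\qquad
\gamma^\mu\slashed q\gamma^\nu\otimes\gamma_\nu\slashed q'\gamma_\mu=4\,\slashed q'\otimes\slashed q .
\]
The first identity applies to the $u$-channel box, where $q=p_2-l$, $q'=p_4-l$ and $2q\cdot q'=q^2+q'^2-u$. It gives Eq.~(\ref{Bu}). The second applies to the $t$-channel box, where $q'=p_3-l$. After the shift $l=\tilde l+x_1p_2+x_2p+x_3p_3$, its numerator is $\tilde l^2-2t(1-x_1)(1-x_3)$ times the Born structure. This gives Eq.~(\ref{Bt}). The coefficients of $B_u$ and $B_t$ are, respectively,
\[
q_uq_l+q_dq_\nu=2y_qy_l-\tfrac12w^2,\qquad q_uq_\nu+q_dq_l=2y_qy_l+\tfrac12w^2 .
\]
At zero momenta $B_u=-4L$ and $B_t=L$, so the muon decay boxes equal $(\frac52w^2-6y_l^2)L$. Subtracting them completes the derivation of Eq.~(\ref{dV}).

The photon has $w=b=e$. The $Z$ boson has $w=gc_W$ and $b=w(1-M_Z^2/M^2)$. Both are described by the kernel
\begin{equation}\label{K}
K(z)=F_3(z)+\Bigl(1-\frac z{M^2}\Bigr)^2F_Y(z),
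\end{equation}
and the known one-loop correction takes the form
\begin{equation}\label{one}
\delta^{(1)}=\frac{\alpha}{4\pi}\Bigl[K(\lambda^2)+\frac{c_W^2}{s_W^2}K(M_Z^2)\Bigr]+\delta_H+\delta_{\rm ferm}.
\end{equation}
Here $\delta_{\rm ferm}$ is the subtracted fermionic $W$ self-energy, and the $WH$ loop gives
\begin{equation}
\delta_H=\frac{g^2}{16\pi^2}\widehat\Sigma_H,\qquad
\Sigma_H(s)=\int_0^1\dd x\,\bigl(\tfrac12D_1-M^2\bigr)\ln D_1\Big|_{z=M_H^2}.
\end{equation}

We also need the behaviour for $z\to\infty$. The second $s$-derivative of Eq.~(\ref{SV}) stays bounded, so $\widehat\Sigma_V=\mathcal O(1)$. The functions $N$, $\Lambda$, $B_t$, $B_u$ and $L$ are $\mathcal O(\ln z/z)$. Hence
\begin{equation}\label{large}
K(z)=\mathcal O(z\ln z).
\end{equation}

\subsection{Vacuum Polarization}

The two-loop correction of the first class is a single integral of the same kernel:
\begin{equation}\label{VP}
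\boxed{\;\delta_{\rm VP}=\frac{\alpha}{4\pi}\biggl\{-\Delta\alpha\,K(\lambda^2)
+\frac{\alpha}{3\pi}\,\PV\dd z\,\frac{M_Z^4\,R(z)}{(z-M_Z^2)^2}
\biggl[\frac{K(z)}{z}-\frac{K(M_Z^2)}{M_Z^2}\biggr]\biggr\}\;}
\end{equation}
It is exact in $s$, $t$, $M$, $M_Z$ and the masses in the closed loop. The integral converges at infinity by Eq.~(\ref{large}). At $z=M_Z^2$ the integrand has a simple pole, and the principal value is taken. The threshold $s=(M+M_Z)^2$ requires $\Gamma_W\neq0$.

To derive Eq.~(\ref{VP}), we use the fields $(gW^3,g'B)$, for which $g'$ appears only in the kinetic term. The insertion of $\langle J_{\rm em}J_{\rm em}\rangle$ and of its counterterm is the replacement
\[
\frac1{g'^2}\to\frac1{g'^2(k^2)}=\frac1{g'^2}-\frac{\Delta\alpha(k^2)-\Delta\alpha}{e^2},
\]
where the subtraction keeps the on-shell $Z$ mass fixed. Let $X=M^2g'^2(k^2)/g^2$ and $G=1/(k^2-M^2-X)$. The transverse neutral propagator is
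\begin{equation}\label{prop}
\mathcal D=g^2\begin{pmatrix}k^2-M^2&M^2\\M^2&M^2(k^2-X)/X\end{pmatrix}^{-1}
=\frac{g^2}{k^2}\left[\begin{pmatrix}1&1\\1&1-k^2/M^2\end{pmatrix}
+M^2G\,n_{k^2}n_{k^2}^T\right],
\end{equation}
with $n_z=(1,\,1-z/M^2)^T$. The vacuum polarization enters only through the scalar function $G$, and $\mathcal D$ is affine in $G$. For $G=1/(k^2-z)$, partial fractions give
\begin{equation}\label{Dz}
\mathcal D_z=g^2\Bigl(1-\frac{M^2}{z}\Bigr)\frac{n_0n_0^T}{k^2}
+g^2\frac{M^2}{z}\,\frac{n_zn_z^T}{k^2-z}.
\end{equation}
The tree propagator is $\mathcal D_{M_Z^2}$. By Eq.~(\ref{Dalpha}), the first-order change of $G$ is
\begin{align}
\delta G&=\frac{s_W^2M_Z^2}{c_W^2}\,\frac{\Delta\alpha(k^2)-\Delta\alpha}{(k^2-M_Z^2)^2}
=\PV\dd z\,\omega(z)\Bigl[\frac1{k^2-z}-\frac1{k^2-M_Z^2}\Bigr],\nonumber\\
\omega(z)&=\frac{\alpha}{3\pi}\,\frac{s_W^2M_Z^2}{c_W^2}\,\frac{R(z)}{(z-M_Z^2)^2}.
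\end{align}
Consequently,
\begin{equation}\label{dD}
\delta\mathcal D=\PV\dd z\,\omega(z)\,\bigl[\mathcal D_z-\mathcal D_{M_Z^2}\bigr].
\end{equation}

The Born amplitude contains no neutral propagator. Each one-loop diagram contains at most one, since a loop with two boson lines must carry unit charge. The same holds for the diagrams that fix the counterterms of $M$ and $g$. Therefore $\delta_{\rm VP}$ is the renormalized one-loop amplitude evaluated with the propagator~(\ref{dD}). Each pole in Eq.~(\ref{Dz}) is a boson of the type treated above, with $(w,b)\propto n_0$ or $n_z$. By Eq.~(\ref{dV}), $\mathcal D_z$ contributes
\[
\frac{g^2}{16\pi^2}\Bigl[\Bigl(1-\frac{M^2}z\Bigr)K(\lambda^2)+\frac{M^2}zK(z)\Bigr].
\]
We insert this in Eq.~(\ref{dD}) and use $g^2M^2s_W^2/c_W^2=e^2M_Z^2$. The coefficient of $K(\lambda^2)$ is the integral~(\ref{Dalpha}), and Eq.~(\ref{VP}) follows.

We have interchanged the $z$ integration with a divergent loop integration. To justify this, regulate the closed loop with vector-like singlet Pauli--Villars fields. They preserve gauge invariance and make $R$ decrease as fast as required, so that the interchange holds for each diagram. After the diagrams and counterterms are summed, Eq.~(\ref{large}) shows that a regulator of mass $m_r$ contributes $\mathcal O(\ln m_r/m_r^2)$. The regulators can then be removed.

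No mass singularity of a closed loop is left outside this class. By infrared power counting~\cite{Sterman}, such a singularity requires a soft or collinear loop that is joined to the rest of the diagram by massless bosons. A light fermion pair ending on a hard vertex, or on a heavy boson line, is power suppressed. At two loops this leaves only a self-energy between two photon propagators. By Eq.~(\ref{class}), all of it belongs to $\delta_{\rm VP}$.

\subsection{The Heavy Top Contribution}

With $\Delta\rho=3G_Fm_t^2/(8\sqrt2\pi^2)$, the second class is
\begin{equation}\label{top}
\boxed{\;\delta_{\rm top}=\Delta\rho\,\biggl\{\frac{\alpha}{4\pi}\biggl[\frac{c_W^2}{s_W^2}
\bigl(K(\lambda^2)-K(M_Z^2)\bigr)+\frac{2}{c_W^2}F_Y(M_Z^2)\biggr]-\frac53\,\delta_H\biggr\}\;}
\end{equation}
The coefficient of $m_t^2$ is exact in $s$, $t$ and the boson masses. Like any heavy top expansion, it is useful for $s$ well below $m_t^2$, in particular near the resonance.

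We use the large mass expansion~\cite{Smirnov}, with $m_b=0$ and with the Higgs tadpole cancelled. Hard subgraphs become local vertices of a gauge-invariant effective Lagrangian~\cite{FMM}. Count their powers of $m_t$ in a renormalizable gauge. Let $n$ be the dimension carried by the vector fields, fermion fields and derivatives of a vertex. Let $j$ be the number of Yukawa couplings on its internal scalar lines. An external scalar leg brings at most one Yukawa coupling and costs one unit of dimension. The coefficient of the vertex thus grows at most as $m_t^{4-n+j}$, up to logarithms. There are three cases.

\begin{enumerate}
\item Two-loop hard subgraphs enter at tree level and have $j\le2$. For the $W$ two-point function, a factor $m_t^2$ requires $n\le4$. Such terms are linear in $s$ and are removed by Eq.~(\ref{hat}). In an irreducible graph with light external fermions, the top loop is a self-energy or triangle insertion with $j\le1$. Since $n\ge4$ there, no factor $m_t^2$ arises.

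\item Vertices with $b$-quark legs have $n\ge4$ and are not enhanced at tree level. If they contain a hard loop, the remaining soft loop consists of $b$ lines without external momentum. It is scaleless and vanishes.

\item One-loop bosonic vertices have $j=0$ and are enhanced only for $n\le2$. In the unitary gauge these are the Higgs potential, the Higgs kinetic term, and the $W$ and $Z$ mass terms multiplied by functions of the Higgs field.
\end{enumerate}

Only the third case contributes, through insertion in a one-loop diagram. The Higgs self-couplings and the $HZZ$ and $HHWW$ vertices occur only in tadpoles. After the masses and $g$ are renormalized, two effects remain. The neutral mass matrix acquires the factor $1-\Delta\rho$ relative to the charged one~\cite{Veltman}. The $HWW$ coupling, normalized to $gM$, acquires the factor $1-\frac56\Delta\rho$~\cite{HWW}.

The second effect changes $\delta_H$ by $-\frac53\Delta\rho\,\delta_H$. At fixed $M$ and $M_Z$, the first replaces the mixing angle by $\bar c^2=1-\bar s^2=c_W^2(1-\Delta\rho)$. The couplings become
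\[
w_\gamma^2=b_\gamma^2=g^2\bar s^2,\qquad w_Z^2=g^2\bar c^2,\qquad b_Z^2=g^2\bar s^4/\bar c^2 .
\]
Equation~(\ref{dV}) holds for these couplings too, so the change of the amplitude is
\[
\frac{g^2\Delta\rho}{16\pi^2}\Bigl[c_W^2K(\lambda^2)-c_W^2F_3(M_Z^2)
+\Bigl(\frac1{c_W^2}-c_W^2\Bigr)F_Y(M_Z^2)\Bigr].
\]
Eliminating $F_3$ by Eq.~(\ref{K}) and adding the Higgs term gives Eq.~(\ref{top}).

\subsection{Real Pair Emission}

The real counterpart of $\delta_{\rm VP}$ is the emission of a lepton pair or hadronic system of squared mass $z$ through the first term of Eq.~(\ref{class}). At $k^2=z$ the second column of the tree propagator is $-e^2M_Z^2\,n_z/[z(z-M_Z^2)]$. Integration over the internal variables of the pair therefore gives
\begin{equation}\label{pair}
\frac{\dd^2\hat\sigma_{\rm pair}}{\dd z\,\dd s'}
=\frac{\alpha}{3\pi}\,\frac{R(z)}{z}\,\frac{M_Z^4}{(z-M_Z^2)^2}\,
\frac{\dd\hat\sigma_V}{\dd s'}\bigg|_{w=e,\ b=e(1-z/M^2)} .
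\end{equation}
Here $s'=(p_3+p_4)^2$, and $\hat\sigma_V$ is the cross section of $\bar du\to l^+\nu V$. Pair masses near $M_Z$ belong to $WZ$ production and are assumed to be excluded by the event selection.

As in Refs.~\cite{BK,SANC}, we split the product of the two $W$ propagators:
\[
\frac1{(s-M^2)(s'-M^2)}=\frac1{(s-s')(s'-M^2)}+\frac1{(s'-s)(s-M^2)} .
\]
The coefficient of $1/(s'-M^2)$ contains the current~(\ref{A}) with $M^2$ replaced by $a\equiv k^2=s'$. This is the two-boson production amplitude of Ref.~\cite{BSM} for general couplings. The coefficient of $1/(s-M^2)$ contains the same current crossed to the lepton line.

In the rest frame of $p$, let the $W$ have momentum $k_3=\varkappa/(2\sqrt s)$ along the third axis, where
\[
\varkappa^2=\eta^2-4az,\qquad \eta=s-a-z,\qquad\beta=\varkappa/\eta .
\]
Let $C$ and $S$ be the cosine and sine of the polar angle of the $u$ quark. We contract the current with the transverse vectors $(0,1,\pm\ii,0)/\sqrt2$, and with $(k_3,0,0,k_0)/\sqrt a$ and $(k_3,0,0,-l_0)/\sqrt z$ for the longitudinal $W$ and $V$. At zero azimuth, the components of $J/\sqrt s$ are $J_\pm=\pm(1\pm C)/\sqrt2$ and $J_0=-S$. With the same normalization, multiplication of the Pauli matrices gives $A_{hh'}=(\sqrt s/\eta)\,T_{hh'}$, where $h$ refers to $W$, $h'$ refers to $V$, and
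\begin{align}
T_{\pm\pm}&=\pm fS(1\pm C),\nonumber\\
T_{\pm\mp}&=S\Bigl\{f\Bigl[\Bigl(1-\frac{\varkappa^2}{s\eta}\Bigr)C\pm\frac{a-z}{s}\Bigr]+r\Bigr\},\nonumber\\
T_{0\pm}&=J_\pm\Bigl\{-2\sqrt{\frac as}\,f\Bigl[\pm1-\frac{s-a+z}{\eta}C\Bigr]+\sqrt{\frac sa}\,r\Bigr\},\label{hel}\\
T_{\pm0}&=J_\pm\Bigl\{2\sqrt{\frac zs}\,f\Bigl[\pm1-\frac{s+a-z}{\eta}C\Bigr]-\sqrt{\frac sz}\,r\Bigr\},\nonumber\\
T_{00}&=S\Bigl\{\frac{4\sqrt{az}}{\eta}\,Cf+\frac{s+a+z}{2\sqrt{az}}\,r\Bigr\},\nonumber\\
f&=\frac{2y-w\beta C}{1-\beta^2C^2},\qquad r=\frac{wz\varkappa}{s(s-a)} .\nonumber
\end{align}

The quark amplitudes $A^q$ have $a=s'$, $y=y_q$ and $\varkappa>0$. The lepton amplitudes $A^l$, in the rest frame of $p_3+p_4$, follow from $s\leftrightarrow s'$, $y=y_l$ and $\varkappa\to-\varkappa$. They enter complex conjugated, and the crossing reverses the sign of the longitudinal vector of $V$. The azimuthal averages enforce conservation of angular momentum along the axis.

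We write $\langle\cdots\rangle=\frac12\int_{-1}^1\dd C\cdots$, so that $\langle J_h^2\rangle=2/3$. The ratio of the three-body to the two-body phase space is $|\varkappa|\,\dd s'/(16\pi^2s)$. With $\chi=(s-M^2)/(s'-M^2)$ we obtain
\begin{align}
\frac{\dd\hat\sigma_V}{\dd s'}&=\hat\sigma_0\,\frac{|\varkappa|}{32\pi^2s^2}
\Bigl\{\frac{s'}{s}|\chi|^2\,U(s,s';y_q)+U(s',s;y_l)+3s'\,\mathcal I\,\re\chi\Bigr\},\label{spec}\\
\mathcal I&=\sum_{|h+h'|\le1}(-1)^{h'+1}\,
\langle A^q_{hh'}J_{h+h'}\rangle\,\langle A^l_{h+h',-h'}J_h\rangle .\nonumber
\end{align}
Each average in $\mathcal I$ is read off from Eq.~(\ref{hel}) in terms of $I_n=\langle C^n/(1-\beta^2C^2)\rangle$:
\[
I_0=\frac1{2\beta}\ln\frac{1+\beta}{1-\beta},\qquad
I_2=\frac{I_0-1}{\beta^2},\qquad I_4=\frac{I_2-1/3}{\beta^2}.
\]

The function $U$ is $s\langle\sum|A_{hh'}|^2\rangle$. With $\Omega=1-\beta^2C^2$, the squares in Eq.~(\ref{hel}) add up to
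\begin{align*}
\sum T_{hh'}^2={}&\frac{f^2}{s^2}\Bigl\{4\bigl[s^2+(a+z)^2+2az\bigr]\Omega-16az-2\eta^2\Omega^2\Bigr\}\\
&+\frac{4frC}{\eta}\Bigl[4(a+z)-\frac{\varkappa^2S^2}{s}\Bigr]
+r^2\,\frac{8s(a+z)+(\varkappa^2+12az)S^2}{4az}.
\end{align*}
Using also $\langle\Omega^{-2}\rangle=I_0/2+\eta^2/(8az)$, we find
\begin{align}
U(s,a;y)={}&4(4y^2+w^2)\Bigl[\frac{s^2+(a+z)^2}{\eta^2}I_0-1\Bigr]
-\frac{16w^2z\,(a^2+az+sz)}{(s-a)\,\eta^2}\,I_0\nonumber\\
&-\frac{w^2}{(s-a)^2}\Bigl[\frac83(s^2+sa+a^2)+z\Bigl(5s+\frac{13}2a-z\Bigr)
-\frac{z(s^2+10sz+z^2)}{6a}\Bigr].\label{U}
\end{align}
Equations~(\ref{pair}), (\ref{spec}) and (\ref{U}) extend the hard photon spectrum of Ref.~\cite{SANC} to pairs of arbitrary mass, including the initial--final interference. For cuts on the lepton or the missing momentum, the amplitudes~(\ref{hel}) are used before averaging.

\subsection{Treatment of Lepton and Quark Mass Singularities}\label{sec:mass}

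An external mass $m\ll M,\sqrt s$ matters only for $z\lesssim m^2$. In this region $V$ couples like a photon, and the mass dependence comes from momenta collinear to the given leg. Let the fermion retain the momentum fraction $\xi$, and put
\[
P(\xi)=\frac{1+\xi^2}{1-\xi},\qquad E=\xi z+(1-\xi)^2m^2 .
\]
In units of $Q^2\alpha/(2\pi)$, transverse and longitudinal emission add up to the standard quasi-collinear density
\[
\frac{(1+\xi^2)k_\perp^2+(1-\xi)^4m^2+2\xi^2z}{(1-\xi)(k_\perp^2+E)^2}
=\frac{P(\xi)}{k_\perp^2+E}-\frac{\xi(1-\xi)(2m^2+z)}{(k_\perp^2+E)^2}.
\]
Its integral over $k_\perp^2$, renormalized in the $\MSbar$ scheme at the scale $\mu$, is
\begin{equation}\label{phi}
\varphi(\xi;z,m)=P(\xi)\ln\frac{\mu^2}{E}-(1-\xi)-\frac{\xi(1-\xi)(2m^2+z)}{E}.
\end{equation}
In the virtual correction, the collinear vertex and the on-shell wave function factor change the kernel by $K\to K+Q^2\zeta$ for each massive leg, where
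\begin{align}
\zeta&=\int_0^1\dd\xi\Bigl[\Bigl(\frac{2\xi}{1-\xi}+\xi\Bigr)\ln\frac{E}{\xi z}
+\frac{2\xi(1-\xi)(2-\xi)m^2}{E}\Bigr]\nonumber\\
&=\int_0^1\dd\xi\,\bigl[\varphi(\xi;z,0)-\varphi(\xi;z,m)\bigr].\label{zeta}
\end{align}
The term with $2\xi/(1-\xi)$ comes from the vertex. The second line follows by integrating $(1-2\xi)\ln(E/\xi z)$ by parts.

In $K(\lambda^2)$ we include $\zeta$ for all charged legs, as is appropriate for the mass regularization of Ref.~\cite{SANC}. In the $z$ integrals we keep the massless kernels and add the real and virtual lepton mass effects together:
\begin{equation}\label{ml}
\dd\hat\sigma_{m}=\frac{\alpha^2}{6\pi^2}\int\frac{\dd z}{z}R(z)\int_0^1\dd\xi\,
\bigl[\varphi(\xi;z,m_l)-\varphi(\xi;z,0)\bigr]_+\,\dd\hat\sigma_0\big|_{p_l=\xi p_4}.
\end{equation}
Here $p_l$ is the measured momentum of the bare lepton. Equation~(\ref{ml}) holds for any ratio of $m_l$ to the masses in the loop, up to powers of $m_l$ over the hard scales.

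The quark masses can be set to zero in the $z$ integrals, since the threshold of $R$ regulates the collinear region. The resulting logarithms are already contained in the $\MSbar$ parton densities and must be subtracted. We obtain the subtraction dispersively, as was done for heavy quark loops in Ref.~\cite{HPS}. In $d=4-2\epsilon$ dimensions, the $k_\perp$ integral for $m=0$ is
\[
\varphi_\epsilon=e^{\gamma_E\epsilon}\,\Gamma(\epsilon)\Bigl(\frac{\mu^2}{\xi z}\Bigr)^{\epsilon}
\bigl[P(\xi)-\epsilon(2-\epsilon)(1-\xi)\bigr].
\]
The subtraction kernel is the finite part of $\int(\dd z/z)\,R\,[\varphi_\epsilon-P/\epsilon]$. The term $P/\epsilon$ accounts for the change from the on-shell to the $\MSbar$ coupling in the one-loop counterterm.

Take $\mu$ well above the thresholds, where $R$ is approximated by a constant $R_\infty$. For $z<\mu^2$ the limit $\epsilon\to0$ can be taken directly. For $z>\mu^2$ we need the $d$-dimensional massless ratio
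\[
R_\infty\Bigl(\frac{\mu^2}{z}\Bigr)^\epsilon\Bigl[1+\frac53\epsilon+\Bigl(\frac{28}9-\frac{\pi^2}4\Bigr)\epsilon^2\Bigr],
\]
and the two $z$ integrals give $1/(2\epsilon)$ and $1/\epsilon$. The result is
\begin{align}
\Phi(\xi)&=\frac{\alpha^2}{6\pi^2}\Bigl[\int^{\mu^2}\frac{\dd z}{z}R(z)\,\varphi(\xi;z,0)+R_\infty\,c(\xi)\Bigr],\label{Phi}\\
c(\xi)&=P(\xi)\Bigl(\frac14\ln^2\xi-\frac56\ln\xi+\frac{\pi^2}6-\frac{14}9\Bigr)
+(1-\xi)\Bigl(\ln\xi-\frac76\Bigr).\nonumber
\end{align}

\section{Radiative Corrections to Hadronic Processes}

Let $\dd\hat\sigma_\gamma$ be the $\mathcal O(\alpha)$ cross section for soft and hard photon emission, including its $\MSbar$ subtraction term, as given in Ref.~\cite{SANC}. The two classes change it only through the residue of the photon pole. The square of $\delta^{(1)}$ contains neither class. Their total contribution to the quark--antiquark channel is therefore
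\begin{align}
\dd\hat\sigma^{(2)}={}&2\,\re(\delta_{\rm VP}+\delta_{\rm top})\,\dd\hat\sigma_0
+\Bigl(\frac{c_W^2}{s_W^2}\Delta\rho-\Delta\alpha\Bigr)\dd\hat\sigma_\gamma
+\dd\hat\sigma_{\rm pair}+\dd\hat\sigma_m\nonumber\\
&-\sum_{i=1,2}Q_i^2\int_0^1\dd\xi\,[\Phi(\xi)]_+\;\dd\hat\sigma_0\big|_{p_i\to\xi p_i}.\label{total}
\end{align}
The hadronic correction is its convolution with the $\MSbar$ quark densities,
\begin{equation}
\dd\sigma^{(2)}=\sum_{q_1q_2}\int_0^1\dd x_1\int_0^1\dd x_2\;
q_1(x_1,\mu^2)\,q_2(x_2,\mu^2)\,\dd\hat\sigma^{(2)}\,\Theta ,
\end{equation}
where $\Theta$ implements the event selection.

In Eq.~(\ref{total}), the virtual photon term $K(\lambda^2)$ and $\dd\hat\sigma_\gamma$ have the same coefficient. The photon mass thus cancels as it does at one loop. These terms replace $\alpha$ by
\begin{equation}
\alpha\Bigl(1-\Delta\alpha+\frac{c_W^2}{s_W^2}\Delta\rho\Bigr),
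\end{equation}
which equals $\alpha(0)$ up to terms that are not enhanced. This is the familiar choice of coupling for real photons~\cite{DD}, and it removes the enhanced part of the ambiguity in the photon coupling seen in Ref.~\cite{SANC}. The other terms of Eq.~(\ref{total}) are what such a change of coupling misses.

\section{Comparisons and Conclusions}

All comparisons below are analytical. No numerical evaluation has been performed.

\emph{Muon decay.} Let $\ell=\ln(z/M^2)$, and let $\Delta_{\rm UV}$ be the ultraviolet pole at the scale $M$. Before subtraction, each vertex at zero momentum, including the wave function factors, equals
\[
\frac1{16\pi^2}\sum_{V=\gamma,Z}w^2\Bigl[2\Delta_{\rm UV}+3+\frac\ell2-\frac{3z\ell}{z-M^2}\Bigr].
\]
Twice this expression, added to the muon decay boxes, gives
\[
\frac{g^2}{16\pi^2}\Bigl[4\Delta_{\rm UV}+6+\frac{7-4s_W^2}{2s_W^2}\ln c_W^2\Bigr].
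\]
This is the vertex and box part of $\Delta r$~\cite{Sirlin}.

\emph{Zero momentum.} Here $F_3=0$ and $F_Y=2L$. Equation~(\ref{one}) becomes $\delta^{(1)}=(\alpha/2\pi)\ln(M_Z^2/\lambda^2)$, which is Sirlin's short-distance logarithm~\cite{Sirlin}.

\emph{High energy.} Omitting angle-dependent terms and constants, we find
\[
F_3\to-\frac32\ln^2\frac{s}{M^2}+\Bigl(\frac92-\frac{22}3+\frac{z}{12M^2}\Bigr)\ln\frac{s}{M^2},
\qquad \widehat\Sigma_H\to\frac1{12}\ln\frac s{M^2}.
\]
Summed over $\gamma$ and $Z$, these give the Sudakov logarithms of four $SU(2)$ doublets and the bosonic running of $g^2$, with coefficient $-22/3+1/6$~\cite{DP}.

\emph{Hard photon spectrum.} For $z\to0$, Eq.~(\ref{hel}) gives
\[
\mathcal I=-\frac29\,(w^2+36y_qy_l)\,\frac{s+s'}{(s-s')^2}.
\]
Since $\frac12+18Y_qY_l=Q_l(4Q_u+5Q_d)$, this reproduces the interference term in Eq.~(5) of Ref.~\cite{SANC}. The last bracket of Eq.~(\ref{U}) reproduces its terms proportional to $\frac23(s^2+ss'+s'^2)$.

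\emph{Subtraction terms.} At $z=0$, Eq.~(\ref{phi}) is the one-loop subtraction kernel of Ref.~\cite{SANC}. For one lepton, with $L_m=\ln(\mu^2/m^2)$, the moments needed in Eq.~(\ref{Phi}) are~\cite{KKKS}
\[
\int^{\mu^2}\frac{\dd z}zR=L_m-\frac53,\qquad
\int^{\mu^2}\frac{\dd z}zR\,\ln\frac{\mu^2}z=\frac{L_m^2}2-\frac53L_m+\frac{28}9-\frac{\pi^2}6 .
\]
With these values $\Phi$ coincides with the two-loop non-singlet heavy flavour matching function~\cite{Buza} under $C_FT_F\alpha_s^2\to\alpha^2$.

We have thus extended the one-loop EW calculation of the charged current Drell-Yan process by two complete gauge-invariant two-loop classes, without expanding about the $W$ pole. The vacuum polarization class accepts a measured ratio $R$ and includes hard as well as soft pairs. This is not the full $\mathcal O(\alpha^2)$ correction. The purely bosonic terms, the other fermion loop terms and the other partonic channels remain to be calculated. The missing two-loop fermionic terms have no $m_t^2$ enhancement, and the light fermions in their closed loops can be taken massless.

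\end{document}
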